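\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aa}{\mathcal A}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Uu}{\mathcal U}
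\newcommand{\Vv}{\mathcal V}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\bS}{\mathbb S}
\newcommand{\bI}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\uSp}{\underline{\mathrm{Sp}}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\uCMon}{\underline{\mathrm{CMon}}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\uFun}{\underline{\mathrm{Fun}}}
\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\eqcc}{\textup{eq-cc}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cofib}{cofib}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\begin{document}
\title[Equivariant spectra for compact Lie groups]{Local induction and the universal property of equivariant spectra for compact Lie groups}
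\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the equivariant semiadditivity and stability of Cnossen, Lenz and Linskens from finite groups to compact Lie groups, using dimension-shifting Wirthm\"uller maps, and we determine the free examples. Genuine equivariant spectra form the free equivariantly stable global category, and their universal property holds for no other targets. Stability turns out to be equivalent both to the representation stability of Brink and Lenz and to a vanishing condition that mentions neither spheres nor norm maps. No presentability or monoidal structure is assumed.

The free equivariantly semiadditive global category is that of connective equivariant spectra. For a fixed compact Lie group $G$ we construct the free $G$-semiadditive $G$-category and show that its grouplike objects are the connective $G$-spectra.
\end{abstract}

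\maketitle
\tableofcontents

\section{Introduction}

Genuine $G$-spectra are built from $G$-spaces by inverting representation spheres. For finite groups this recipe has a purely categorical explanation. The categories $\Sp_G$ and their restriction functors form a \emph{global category}. Building on ideas of Nardin \cite{Nar16}, Cnossen, Lenz and Linskens \cite[Theorem~C]{CLL} prove that it is free on one generator among the equivariantly cocomplete global categories $\Dd$ that are \emph{equivariantly stable}: each $\Dd(G)$ is stable, and induction agrees with coinduction. If the categories $\Dd(G)$ are only required to be semiadditive, the free example consists of special $\Gamma$-$G$-spaces \cite[Theorem~B]{CLL}.

For compact Lie groups $H\le K$, induction and coinduction differ by the sphere of the tangent representation $L=T_{eH}(K/H)$, and the formalism behind these results no longer applies. Brink and Lenz \cite[Theorem~D]{BL26} therefore change the hypothesis. They prove that equivariant spectra form the free equivariantly presentable global category on which all representation spheres act invertibly. Earlier, Cnossen \cite{Cno23} had characterized $G$-spectra by Wirthm\"uller isomorphisms among presentably \emph{symmetric monoidal} $G$-categories. Two questions remain. Do the Wirthm\"uller isomorphisms characterize equivariant spectra in the absence of a monoidal structure, as they do for finite groups? And what is the semiadditive theory?

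We answer both. In any pointed category with equivariant colimits, collapsing $K/H$ onto a disc around $eH$ gives a map $\res^K_H\ind_H^KX\to S^L\wedge X$. We call $\Dd$ \emph{equivariantly semiadditive} if it is fiberwise semiadditive and these maps, as well as their base changes, exhibit $\ind_H^KX$ as the coinduction of $S^L\wedge X$. We call it \emph{equivariantly stable} if it is also fiberwise stable (Definition~\ref{def:semiadd}). For finite groups these are the notions of \cite{CLL}. In the following statements global categories are indexed on all compact Lie groups.

\begin{introthm}[Universal property of equivariant spectra, Theorem~\ref{thm:stable}]\label{intro:stable}
The global category $\uSp$ of genuine equivariant spectra is the free equivariantly cocomplete equivariantly stable global category on one generator. More precisely, the following conditions on an equivariantly cocomplete global category $\Dd$ are equivalent, and $\uSp$ satisfies them.
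\begin{enumerate}
\item Evaluation at $\bS$ is an equivalence $\uFun^{\eqcc}(\uSp,\Dd)\iso\Dd$.
\item $\Dd$ is equivariantly stable.
\item $\Dd$ is fiberwise stable, and for all $H\le K$ every map $Y\to\ind_H^KX$ with $\res^K_HY\simeq0$ is null.
\item $\Dd$ is fiberwise stable, and limits indexed by orbits exist and commute with colimits indexed by orbits.
\item $\Dd$ is pointed, and all representation spheres act invertibly on it.
\end{enumerate}
The same holds for $G$-categories, for every compact Lie group $G$.
\end{introthm}

The theorem remains true for any class of compact Lie groups closed under subgroups and finite products. For the class of finite groups, the implication $(2)\Rightarrow(1)$ is the main theorem of \cite{CLL}, of which we obtain a new proof under the formally weaker hypothesis (3).

The semiadditive answer differs from the one for finite groups, because the Wirthm\"uller isomorphism for the circle creates additive inverses.

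\begin{introthm}[Universal property of connective equivariant spectra, Theorem~\ref{thm:connective}]\label{intro:connective}
The global category $\uSp^{\ge0}$ of connective equivariant spectra is the free equivariantly cocomplete equivariantly semiadditive global category on one generator: for every such $\Dd$, evaluation at $\bS$ is an equivalence
\[
\uFun^{\eqcc}(\uSp^{\ge0},\Dd)\iso\Dd.
\]
\end{introthm}

For a fixed group $G$, inverses are only created at the family $\Ff$ of subgroups with infinite Weyl group. The remaining orbits carry an ordinary theory of Mackey functors with values in spaces, and the free example combines the two.

\begin{introthm}[Equivariant commutative monoids, Theorems~\ref{thm:cmon} and~\ref{thm:recognition}]\label{intro:cmon}
For every compact Lie group $G$ there is a free cocomplete $G$-semiadditive $G$-category $\uCMon_G$ on one generator. An object of it consists of a connective equivariant spectrum $E$, a space-valued Mackey functor $N$ on the orbits with isotropy outside $\Ff$, and an equivalence $N^{\gp}\simeq\widetilde E\Ff\wedge E$. The projection to $E$ identifies the grouplike objects of $\uCMon_G$ with connective equivariant spectra.
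\end{introthm}

\subsection*{Local induction}
All three theorems come from one criterion. It uses only the following consequence of the Wirthm\"uller isomorphism, in which the twist $S^L$ does not appear.

\begin{definition*}[Definition~\ref{def:local}]
A cocomplete $G$-category has \emph{local induction} if, for all $H\le K\le G$, the functors $\Map(-,\ind_H^KX)$ invert every map that is inverted by $\res^K_H$.
\end{definition*}

We call a $G$-category with a distinguished object $\one$ \emph{cellular} if, roughly, its fixed point functors preserve colimits and detect equivalences, and the geometric fixed points of $\one$ are free of rank one (Definition~\ref{def:cellular}). Fixed points are taken in commutative monoids, connective spectra or spectra, and this choice is called the \emph{type}.

\begin{introthm}[Theorems~\ref{thm:criterion} and~\ref{thm:criterion-global}]\label{intro:criterion}
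Let $(\Uu,\one)$ be cellular, and let $\Dd$ be a cocomplete $G$-category of the same type with local induction. Then evaluation at $\one$ is an equivalence $\uFun^{\cc}(\Uu,\Dd)\iso\Dd$. The analogous statement holds for global categories.
\end{introthm}

\subsection*{Relation to earlier work}
For equivariantly presentable $\Dd$, the implication $(5)\Rightarrow(1)$ of Theorem~\ref{intro:stable} is the theorem of Brink and Lenz, whose notion of representation stability adapts an idea of Linskens \cite{Lin24}. In the presentable setting the converse also follows from their results; see \cite{HJS26} for related statements for a fixed group. For presentably symmetric monoidal $G$-categories, Cnossen \cite{Cno23} compares (5) with twisted ambidexterity, which is a monoidal form of (4). Hilman and Linskens \cite{HL24} relate semiadditivity to invertibility of spheres over atomic orbital categories; orbit categories of positive-dimensional groups are not of this kind. To our knowledge, the characterizations (2), (3) and (4) without a monoidal structure are new for compact Lie groups, as are Theorems~\ref{intro:connective}, \ref{intro:cmon} and~\ref{intro:criterion}.

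Induction by isotropy separation is a standard way to compare models of $G$-spectra, see \cite{Gla15,Nar16,AMGR}. We use it to construct functors, and we do so without stability. The inductive step is modelled on the extension of diagrams over Reedy categories and on the gluing construction of MacPherson and Vilonen \cite{MV86}. The use of the dimension-shifting Wirthm\"uller isomorphism as a Segal condition goes back to Blumberg \cite{Blu06}, who imposes it on excisive functors and explains why $\Gamma$-spaces are inadequate for the circle. Theorem~\ref{intro:cmon} does not supply a replacement for $\Gamma$-spaces on the point-set level: our model contains a spectrum, and the content of the theorem is that the universal property forces this.

\subsection*{Organization}
Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:local} proves Theorem~\ref{intro:criterion}. Section~\ref{sec:wirth} defines semiadditivity and stability for compact Lie groups. Theorems~\ref{intro:stable}, \ref{intro:connective} and~\ref{intro:cmon} are proved in Sections~\ref{sec:stable}, \ref{sec:connective} and~\ref{sec:cmon}.

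\subsection*{Conventions}
`Category' means $\infty$-category, and cocomplete categories need not be locally small. Groups are compact Lie groups, subgroups are closed, and representations are finite-dimensional and orthogonal. Descending chains of subgroups terminate, so we may argue by induction over subgroups. We fix a non-empty class $\Gg$ of groups closed under isomorphisms, subgroups and finite products. From now on global categories are indexed on $\Gg$.

\section{Preliminaries on parametrized categories}\label{sec:prelim}

We use the language of \cite[Sections~2 and~4]{CLL}. A $T$-category is a functor $T^{\op}\to\mathrm{Cat}$, which we always extend to a limit-preserving functor on $\PSh(T)^{\op}$.

\subsection{$G$-categories}
A \emph{$G$-category} is an $\Orb_G$-category, where $\Orb_G$ is the orbit category of $G$. It can thus be evaluated on the category $\Ss_G\simeq\PSh(\Orb_G)$ of $G$-spaces. We abbreviate $\Dd(G/H)$ to $\Dd(H)$. The equivalence $(\Ss_G)_{/(G/K)}\simeq\Ss_K$ provides an underlying $K$-category for each $K\le G$, which we denote by the same letter.

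We call $\Dd$ \emph{cocomplete} if its values are cocomplete and, for each map $f$ of $G$-spaces, the restriction $f^*$ preserves colimits and has a left adjoint $f_!$, subject to base change for all pullback squares. For $f\colon G/H\to G/K$ we write $\res^K_H=f^*$ and $\ind_H^K=f_!$. We call $\Dd$ \emph{presentable} if in addition its values are presentable. A $G$-functor is \emph{cocontinuous} if it preserves fiberwise colimits and commutes with all $f_!$; it suffices to check this for maps of orbits \cite[Lemma~4.11]{CLL}.

Cocontinuous functors form a $G$-category $\uFun^{\cc}(\Uu,\Dd)$. Its value at $B$ is the category of cocontinuous functors between the restrictions of $\Uu$ and $\Dd$ to the slice over $B$ \cite[Proposition~2.3.26 and Remark~2.3.27]{CLLglobal}. For a $G$-space $B$ we put $\Dd^B=\Dd(B\times-)$. If $\Dd$ is cocomplete, then so is $\Dd^B$, and for $p\colon B\to*$ the $G$-functor $p_!\colon\Dd^B\to\Dd$ is cocontinuous.

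\begin{construction}\label{con:integral}
Let $\Dd$ be a cocomplete $K$-category, $N$ a $K$-space and $X\in\Dd(N)$. For $a\colon A\to N$ we put
\[
\textstyle\int_AX=(A\to*)_!\,a^*X\in\Dd(K).
\]
This preserves colimits in $A\in(\Ss_K)_{/N}$, since $\Dd$ takes colimits to limits. For $N=*$ we write $A\otimes X$. If $\Dd$ is fiberwise pointed and $A$ is pointed, we put $A\wedge X=\cofib(X\to A\otimes X)$. The functors $A\otimes-$ and $A\wedge-$ extend to cocontinuous $K$-functors $\Dd\to\Dd$, and all of these constructions are preserved by cocontinuous $K$-functors.
\end{construction}

For a family $\Ff$ of subgroups, possibly empty, $E\Ff$ denotes its universal space and $\widetilde E\Ff$ the cofiber of $E\Ff_+\to S^0$. We write $\Pp_K$ for the family of proper subgroups of $K$.

\subsection{Global categories}
Let $\Glo$ be the global orbit category of \cite{GH07}, with objects $BG$ for $G\in\Gg$ and mapping spaces $\mathrm{Hom}(K,G)_{hG}$. It has products $BK\times BG\simeq B(K\times G)$. The injective homomorphisms span a wide subcategory $\iota\colon\Orb\hookrightarrow\Glo$ with $\Orb_{/BG}\simeq\Orb_G$. This is the right class of a factorization system \cite[Proposition~6.14]{LNP}, hence a cleft \cite[Proposition~3.33]{CLL}.

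A \emph{global category} is a $\Glo$-category. It is \emph{equivariantly cocomplete} if it is $\Orb$-cocomplete in the sense of \cite[Definition~4.2]{CLL}. Explicitly, it is fiberwise cocomplete and has inductions along injective homomorphisms, which satisfy base change along all homomorphisms. Its underlying $G$-categories are then cocomplete. We write $\uFun^{\eqcc}$ for the global category of equivariantly cocontinuous functors; its values have the same description in terms of slices as above.

Restriction $\iota^*$ from global categories to $\Orb$-categories has a right adjoint, given by $(\iota_*\Ee)(B)=\Ee(\iota^*B)$ for $B\in\PSh(\Glo)$. We need two facts about clefts.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The adjunction $\iota^*\dashv\iota_*$ restricts to (equivariantly) cocomplete categories and cocontinuous functors. For these, the adjunction equivalence on functor categories restricts to
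\[
\uFun^{\eqcc}(\Uu,\iota_*\Ee)\simeq\iota_*\uFun^{\cc}(\iota^*\Uu,\Ee),
\]
see \cite[Corollaries~4.20 and~4.22]{CLL}.
\item\label{G2} The naturality squares of the unit $\id\to\iota^*\iota_!$ on $\PSh(\Orb)$ are pullbacks \cite[Lemma~3.19]{CLL}.
\end{enumerate}

\subsection{Equivariant spectra}
The categories $\Sp_G$ of genuine $G$-spectra form an equivariantly presentably symmetric monoidal global category $\uSp$, in which Construction~\ref{con:integral} gives the usual smash product with $G$-spaces \cite{BL26}. We use the same symbol for its underlying $G$-categories. Representation spheres are invertible in $\Sp_K$ and orbits are dualizable. Beyond this we use the following classical facts, for which see \cite[Chapters~I and~II]{LMS} and \cite[Chapter~3]{Sch18}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The fixed point functors $(-)^H\colon\Sp_K\to\Sp$ preserve colimits and are jointly conservative. The subcategory $\Sp_K^{\ge0}$ of objects with connective fixed points for all $H\le K$ is generated under colimits by the $\Sigma^\infty_+K/H$.
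\item\label{S2} The unit map from the non-equivariant sphere to the geometric fixed points $\Phi^K\bS=(\widetilde E\Pp_K\wedge\bS)^K$ is an equivalence.
\item\label{S3} (Wirthm\"uller isomorphism, \cite[II.6]{LMS}, \cite{May03}.) Embed $K/H$ in a $K$-representation $V$, and write $V=L\oplus W$ as $H$-representations, with $L=T_{eH}(K/H)$. Let $t\colon\bS\to\ind_H^KS^{-L}$ be the $V$-fold desuspension of the Pontryagin--Thom map $S^V\to K_+\wedge_HS^W$. Then smashing with $t$ is the unit of an adjunction $\res^K_H\dashv\ind_H^K(S^{-L}\wedge-)$ between $\Sp_K$ and $\Sp_H$.
\end{enumerate}
By \ref{S1}, connective spectra are closed under colimits, inductions and restriction along all homomorphisms. They thus form an equivariantly presentable global subcategory $\uSp^{\ge0}\subset\uSp$.

\subsection{Linear categories}
Let $\Vv$ be one of the categories $\CMon$, $\Sp^{\ge0}$ or $\Sp$, where $\CMon$ denotes commutative monoids in spaces, and let $\bI\in\Vv$ be the free object on a point. We call a cocomplete category $\Yy$ \emph{$\Vv$-linear} if it is semiadditive, additive or stable, respectively. In this case evaluation at $\bI$ is an equivalence $\Fun^{\cc}(\Vv,\Yy)\simeq\Yy$. See \cite{GGN} for presentable $\Yy$, and \cite[Theorem~6.20 and Lemma~8.4]{CLL} over the terminal category in general. The additive case follows from the semiadditive one, since $\Sp^{\ge0}$ is the localization of $\CMon$ at the shear map of $\bI$.

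We obtain objects $v\otimes y$ for $v\in\Vv$ and $y\in\Yy$. They depend cocontinuously on each variable and are preserved by cocontinuous functors. If $\Yy$ is presentable, then $-\otimes y$ has a right adjoint $\hom(y,-)\colon\Yy\to\Vv$.

\section{Local induction}\label{sec:local}

In this section we prove Theorem~\ref{intro:criterion}, first for a fixed group and then globally.

\begin{definition}\label{def:local}
Given a functor $u$, an object $Z$ of its source is \emph{$u$-local} if $\Map(-,Z)$ inverts every map that $u$ inverts. A cocomplete $G$-category $\Dd$ has \emph{local induction} if $\ind_H^KX$ is $\res^K_H$-local for all $H\le K\le G$ and $X\in\Dd(H)$. A global category or an $\Orb$-category has local induction if all its underlying $G$-categories do.
\end{definition}

\begin{definition}\label{def:cellular}
A \emph{type} $\Vv_\bullet$ is either a choice of $\Vv_K\in\{\CMon,\Sp^{\ge0}\}$ for each $K\le G$, or the choice $\Vv_K=\Sp$ for all $K$. A cocomplete $G$-category $\Dd$ is \emph{of type $\Vv_\bullet$} if each $\Dd(K)$ is $\Vv_K$-linear.

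Let $\Uu$ be a presentable $G$-category of type $\Vv_\bullet$ and $\one\in\Uu(G)$. Denote all restrictions of $\one$ by $\one$, and put $h_K=\hom(\one,-)\colon\Uu(K)\to\Vv_K$. We call $(\Uu,\one)$ \emph{cellular of type $\Vv_\bullet$} if the following hold for every $K\le G$:
\begin{enumerate}[label=(\alph*)]
\item $h_K$ preserves colimits;
\item the functors $h_H\circ\res^K_H$ for $H\le K$ are jointly conservative;
\item the map $\bI\oplus h_K(E\Pp_K\otimes\one)\to h_K(\one)$ given by $\id_\one$ and by $E\Pp_K\to*$ is an equivalence in $\Vv_K$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:cellular}
The pairs $(\uSp,\bS)$ and $(\uSp^{\ge0},\bS)$ are cellular of constant type $\Sp$ and $\Sp^{\ge0}$, respectively. Indeed, $h_K$ is the fixed point functor, so (a) and (b) follow from \ref{S1}. Condition (c) follows from \ref{S2} and the cofiber sequence $(E\Pp_K\otimes\bS)^K\to\bS^K\to\Phi^K\bS$.
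\end{example}

\subsection{The case of a fixed group}

\begin{theorem}\label{thm:criterion}
Let $(\Uu,\one)$ be cellular of type $\Vv_\bullet$, and let $\Dd$ be a cocomplete $G$-category of type $\Vv_\bullet$ with local induction. Then evaluation at $\one$ is an equivalence of $G$-categories $\uFun^{\cc}(\Uu,\Dd)\iso\Dd$.
\end{theorem}

The inductive step is a statement about unparametrized categories.

\begin{lemma}\label{lem:extension}
Let $\Xx$ and $\Yy$ be cocomplete $\Vv$-linear categories, with $\Xx$ presentable. Let $u\colon\Xx\to\Xx_0$ and $u\colon\Yy\to\Yy_0$ be cocontinuous functors to cocomplete categories, each with a fully faithful left adjoint $j$. Let $F_0\colon\Xx_0\to\Yy_0$ be cocontinuous, let $\one\in\Xx$, and put $h=\hom(\one,-)$. Assume:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $h$ preserves colimits, and $\bI\oplus h(ju\one)\to h(\one)$ is an equivalence;
\item $h$ and $u$ are jointly conservative on $\Xx$;
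\item there is a small full subcategory $\Aa\subset\Xx_0$ such that $\Fun^{\cc}(\Xx_0,\Yy)\to\Fun(\Aa,\Yy)$ is fully faithful and $jF_0(a)$ is $u$-local for all $a\in\Aa$.
\end{enumerate}
Let $\Kk$ be the category of cocontinuous functors $F\colon\Xx\to\Yy$ equipped with an equivalence $F_0u\simeq uF$ whose mate $jF_0\to Fj$ is invertible. Then evaluation at $\one$ is an equivalence from $\Kk$ to the fiber of $u\colon\Yy\to\Yy_0$ over $F_0u(\one)$.
\end{lemma}

\begin{proof}
Put $E=jF_0u$ and $e=E(\one)$. Consider the full subcategories
\[
\Ll\subset\Fun^{\cc}(\Xx,\Yy)_{E/},\qquad
\Ll_0\subset\Fun^{\cc}(\Xx_0,\Yy)_{Ej/},\qquad
\Ll_1\subset\Yy_{e/}
\]
spanned by the objects whose structure map is inverted by $u$. They are closed under colimits in these undercategories, because $u$ is cocontinuous. We denote their initial objects by $\emptyset$. Precomposition with $j$ and evaluation at $\one$ define cocontinuous functors
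\[
\Ll_0\xleftarrow{\ r_0\ }\Ll\xrightarrow{\ r_1\ }\Ll_1.
\]
By the adjunction $j\dashv u$ and the equivalence $\id\simeq uj$, the category $\Ll_1$ is the fiber in the statement, and $\Ll$ is the category of cocontinuous $F$ with an equivalence $F_0u\simeq uF$. The mate of this equivalence is the structure map $Ej\to Fj$. Hence $\Kk\subset\Ll$ consists of those $F$ with $r_0F\simeq\emptyset$, and we must show that $r_1|_\Kk$ is an equivalence.

\emph{Step 1: the object $\emptyset$ is terminal in $\Ll_0$.} For $F'\in\Ll_0$, the space of maps $F'\to\emptyset$ is the fiber over the identity of
\[
\Map(F',Ej)\to\Map(Ej,Ej).
\]
By (iii) we may compute these spaces of transformations on $\Aa$. The map is then the end of the maps $\Map(F'a,jF_0b)\to\Map(Eja,jF_0b)$ for $a,b\in\Aa$. These are equivalences since $jF_0b$ is $u$-local.

\emph{Step 2: the subcategory $\Kk\subset\Ll$ is reflective.} Precomposition with $u$ is left adjoint to precomposition with $j$, and the counit $Eju\to E$ is invertible. So $r_0$ has the left adjoint $l_0F'=F'u$, and $\id\simeq r_0l_0$. For $F\in\Ll$, Step~1 gives a map $l_0r_0F\to l_0\emptyset=\emptyset$, and we form the pushout
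\[
\lambda F=F\amalg_{l_0r_0F}\emptyset
\]
along the counit. As $r_0$ preserves pushouts and inverts the counit, $\lambda F$ lies in $\Kk$. For $F''\in\Kk$, both $\Map(\emptyset,F'')$ and $\Map(l_0r_0F,F'')\simeq\Map(r_0F,\emptyset)$ are contractible. Thus $F\to\lambda F$ is a reflection into $\Kk$.

\emph{Step 3: a left adjoint of $r_1$.} Both functors in the adjunction $(-\otimes\one)\dashv h$ are cocontinuous. Hence evaluation at $\one$ on $\Fun^{\cc}(\Xx,\Yy)$ has the left adjoint $d\mapsto h(-)\otimes d$. For $x=(e\to d)\in\Ll_1$ put
\[
l_1x=E\amalg_{h(-)\otimes e}\bigl(h(-)\otimes d\bigr).
\]
Since $u$ preserves colimits and limits, it inverts $v\otimes e\to v\otimes d$ for all $v\in\Vv$. So $l_1x\in\Ll$, and $l_1$ is left adjoint to $r_1$.

\emph{Step 4: the unit $x\to r_1\lambda l_1x$ is invertible.} Define
\[
\Psi\colon\Vv_{/h(\one)}\to\Ll_1,\qquad\Psi(v)=e\amalg_{v\otimes e}(v\otimes d),
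\]
using the composite $v\otimes e\to h(\one)\otimes e\to E(\one)=e$. This functor preserves coproducts. We have $r_1l_1x=\Psi(h\one)$, and the unit $x\to r_1l_1x$ is $\Psi(\bI)\to\Psi(h\one)$. Put $y=r_1l_0r_0l_1x=(l_1x)(ju\one)$. As $E$ inverts $ju\one\to\one$, the map $y\to r_1l_1x$ induced by the counit is $\Psi(hju\one)\to\Psi(h\one)$. By (i), these two maps give an equivalence $x\amalg y\simeq r_1l_1x$ in $\Ll_1$. Therefore the unit is the equivalence
\[
x\iso(x\amalg y)\amalg_y\emptyset\simeq r_1\lambda l_1x.
\]

\emph{Step 5: $r_1|_\Kk$ is conservative.} Every morphism in $\Kk$ is invertible on $j(\Xx_0)$. If it is invertible on $\one$, then it is so on all $v\otimes\one$. By (ii) these objects together generate $\Xx$ under colimits.

Thus $\lambda l_1\dashv r_1|_\Kk$ is an adjunction with invertible unit and conservative right adjoint, and so it is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
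The hypotheses pass to subgroups, so we may assume the theorem for all proper subgroups of $G$. Put $\Pp=\Pp_G$. As $E\Pp$ is a colimit of orbits with proper isotropy, the lower map in the square
\[
\begin{tikzcd}
\uFun^{\cc}(\Uu,\Dd)(G)\arrow[r]\arrow[d]&\Dd(G)\arrow[d,"u"]\\
\uFun^{\cc}(\Uu,\Dd)(E\Pp)\arrow[r]&\Dd(E\Pp)
\end{tikzcd}
\]
is an equivalence. We will show that the induced maps of vertical fibers are equivalences. The upper map is then an equivalence on groupoid cores. This suffices, because the fiberwise arrow category $\Fun([1],\Dd)$ satisfies the same hypotheses as $\Dd$: its inductions are computed pointwise, and its mapping spaces are pullbacks of mapping spaces in $\Dd$.

In both $\Uu$ and $\Dd$, let $u$ be restriction along $E\Pp\to*$ and $j$ its left adjoint. Base change and $E\Pp\times E\Pp\simeq E\Pp$ show that $j$ is fully faithful. For $H\in\Pp$ let $q_H\colon G/H\to E\Pp$ be the unique map, so that $\ind_H^G\simeq jq_{H!}$.

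Fix an object $F'$ of the lower left corner and let $F_0\colon\Uu(E\Pp)\to\Dd(E\Pp)$ be its value at $E\Pp$. The category $\Orb_G$ is the right cone on its full subcategory of orbits with proper isotropy. So an extension of $F'$ to a $G$-functor amounts to a functor $F\colon\Uu(G)\to\Dd(G)$ with an equivalence $F_0u\simeq uF$. Since $F'$ commutes with the $q_{H!}$, the extension is cocontinuous if and only if $F$ is cocontinuous and commutes with $j$. The fiber over $F'$ is therefore the category $\Kk$ of Lemma~\ref{lem:extension}, for $\Vv=\Vv_G$.

Hypotheses (i) and (ii) of the lemma follow from (a), (b) and (c) for $K=G$. For (iii), consider the objects $q_{H!}\one\in\Uu(E\Pp)$ with $H\in\Pp$. Their images $jF_0(q_{H!}\one)\simeq\ind_H^GF'(\one)$ are $\res^G_H$-local, hence $u$-local.

If $\Vv_\bullet$ is constant at $\Sp$, these objects are compact generators of $\Uu(E\Pp)$ by (a) and (b). So $\Uu(E\Pp)\simeq\mathrm{Ind}(\Aa)$ for the stable subcategory $\Aa$ they generate. The $u$-local objects of $\Dd(G)$ form a stable subcategory, and (iii) follows.

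Otherwise, (a) and (b) show that these objects are compact projective and jointly detect equivalences. By \cite[Proposition~5.5.8.22]{HTT}, the category $\Uu(E\Pp)$ is then freely generated under sifted colimits by the subcategory $\Aa$ of their finite sums. Finite sums in $\Dd(G)$ are products, so they preserve $u$-local objects, and (iii) follows again.
\end{proof}

\begin{corollary}\label{cor:unique}
Let $\Uu$ and $\Uu'$ be cellular of the same type, both with local induction. Then every cocontinuous $G$-functor $\Uu\to\Uu'$ preserving $\one$ is an equivalence.
\end{corollary}

\begin{proof}
The theorem gives a cocontinuous functor in the other direction preserving $\one$, and it shows that both composites are equivalent to the identity.
\end{proof}

\subsection{The global case}

\begin{theorem}\label{thm:criterion-global}
Let $\Uu$ be an equivariantly cocomplete global category with an object $\one\in\Uu(1)$, all of whose underlying $G$-categories are cellular of constant type $\Vv$. Let $\Dd$ be an equivariantly cocomplete, fiberwise $\Vv$-linear global category with local induction. Then evaluation at $\one$ is an equivalence $\uFun^{\eqcc}(\Uu,\Dd)\iso\Dd$.
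\end{theorem}

We deduce this from Theorem~\ref{thm:criterion} by descent along $\iota$. The next lemma is where products in $\Gg$ are needed.

\begin{lemma}\label{lem:graph}
If a cocomplete $\Orb$-category $\Ee$ has local induction, then so does $\iota_*\Ee$.
\end{lemma}

\begin{proof}
Let $H\le G$ and let $q\colon\iota^*BH\to\iota^*BG$ be the induced map in $\PSh(\Orb)$. Restriction and induction in $\iota_*\Ee$ are the functors $q^*$ and $q_!$ of $\Ee$. Let $f$ be a map in $\Ee(\iota^*BG)$ with $q^*f$ invertible, and let $X\in\Ee(\iota^*BH)$. The map $\Map(f,q_!X)$ is a limit of the maps $\Map(b^*f,b^*q_!X)$, where $b\colon BK\to\iota^*BG$ runs through the maps from representables. It suffices to show that each of these is an equivalence.

Such a $b$ is given by a homomorphism $K\to G$. It factors as $b=\pi g$, where $g\colon BK\to B(K\times G)$ is the graph, which lies in $\Orb$, and $\pi\colon B(K\times G)\to\iota^*BG$ is the projection. By \ref{G2}, and since $\iota^*$ preserves pullbacks, the base change of $q$ along $\pi$ is $q'\colon B(K\times H)\to B(K\times G)$. Hence $\pi^*q_!X$ is induced from $K\times H$, and so it is $q'^*$-local. By adjunction,
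\[
\Map(b^*f,b^*q_!X)\simeq\Map(g_!b^*f,\pi^*q_!X).
\]
By base change the functor $q'^*g_!b^*$ factors through $q^*$. So $q'^*$ inverts $g_!b^*f$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion-global}]
Suppose first that $\Dd=\iota_*\Ee$, where $\Ee$ is a cocomplete, fiberwise $\Vv$-linear $\Orb$-category with local induction. By \ref{G1}, the map in question is $\iota_*$ applied to the evaluation $\uFun^{\cc}(\iota^*\Uu,\Ee)\to\Ee$. At each $BG$ the latter is an equivalence by Theorem~\ref{thm:criterion}.

In general, consider the cobar resolution $\Dd\to\Dd^\bullet=(\iota_*\iota^*)^{\bullet+1}\Dd$. It splits after applying $\iota^*$, which is conservative and preserves limits, so it is a limit diagram. By \ref{G1} all its functors are equivariantly cocontinuous. The functor $\Dd\to\Dd^0$ is also fiberwise conservative, so it detects equivariant cocontinuity. Consequently
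\[
\uFun^{\eqcc}(\Uu,\Dd)\simeq\lim_{[n]\in\Delta}\uFun^{\eqcc}(\Uu,\Dd^n).
\]
Limits of $\Vv$-linear categories along cocontinuous functors are $\Vv$-linear. Together with Lemma~\ref{lem:graph}, this shows inductively that each $\Dd^n$ is of the form treated first.
\end{proof}

\section{Semiadditivity for compact Lie groups}\label{sec:wirth}

We now formulate the Wirthm\"uller isomorphism using colimits only. The following is a categorical version of the classical collapse map, compare \cite[Section~3.2]{Sch18}.

\begin{construction}\label{con:collapse}
Let $\Dd$ be a fiberwise pointed cocomplete $K$-category. Let $H\le K$, and put $M=K/H$ and $L=T_{eH}M$. Under $(\Ss_K)_{/M}\simeq\Ss_H$, the projection $\pr_1\colon M\times M\to M$ corresponds to the $H$-space $M$, and the diagonal $\Delta$ corresponds to the fixed point $eH$. For $X\in\Dd(H)=\Dd(M)$ we may thus regard $\widetilde X=\pr_2^*X$ as an object over the $H$-space $M$ with fiber $X$ at $eH$. Base change gives $\res^K_H\ind_H^KX\simeq\int_M\widetilde X$.

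Let $D\subset M$ be a small closed ball around $eH$ for an invariant metric, identified with the disc in $L$ by the exponential map. Let $C$ be the complement of its interior. Then $M\simeq D\amalg_{S(L)}C$ in $\Ss_H$. Since $D$ contracts to $eH$, the restriction of $\widetilde X$ to $D$ is constant with value $X$. The \emph{collapse map} is the composite
\[
\textstyle c_X\colon\res^K_H\ind_H^KX\to\cofib\bigl(\int_C\widetilde X\to\int_M\widetilde X\bigr)\simeq\cofib\bigl(S(L)\otimes X\to X\bigr)\simeq S^L\wedge X.
\]
It is natural in $X$ and preserved by cocontinuous $K$-functors.
\end{construction}

\begin{definition}\label{def:semiadd}
In this situation, $\Dd$ has the \emph{Wirthm\"uller property for $H\le K$} if
\[
\Map(Y,\ind_H^KX)\to\Map(\res^K_HY,S^L\wedge X),\qquad f\mapsto c_X\circ\res^K_Hf
\]
is an equivalence for all $X\in\Dd(H)$ and $Y\in\Dd(K)$.

A cocomplete $G$-category $\Dd$ is \emph{$G$-semiadditive} if it is fiberwise semiadditive and, for all $H,J\le K\le G$, the $K$-category $\Dd^{K/J}$ has the Wirthm\"uller property for $H\le K$. It is \emph{$G$-stable} if it is moreover fiberwise stable. An equivariantly cocomplete global category is \emph{equivariantly semiadditive} or \emph{equivariantly stable} if all its underlying $G$-categories have the corresponding property.
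\end{definition}

The categories $\Dd^{K/J}$ account for the base changes of the map $K/H\to*$. We do not assume that coinduction functors exist.

\begin{remark}\label{rk:finite}
If $K/H$ is finite, then $L=0$ and $c_X$ is the projection onto the diagonal summand of the double coset formula. The Wirthm\"uller property then says that $\res^K_H$ has a right adjoint and that the norm map, which is adjunct to $c_X$, is invertible. In view of \cite[Example~6.7 and Remark~6.10]{CLL}, Definition~\ref{def:semiadd} thus agrees with the definitions of \cite{Nar16,CLL} for finite groups.
\end{remark}

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item A $G$-semiadditive $G$-category has local induction.
\item A full $G$-subcategory of a $G$-semiadditive $G$-category that is closed under fiberwise colimits and inductions is $G$-semiadditive.
\item A pullback of $G$-semiadditive $G$-categories along cocontinuous functors is $G$-semiadditive.
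\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the Wirthm\"uller property shows that $\Map(-,\ind_H^KX)$ factors through $\res^K_H$. In (2) the inclusion is fully faithful and cocontinuous, so it identifies the maps of Definition~\ref{def:semiadd}. In (3), colimits and the functors $f_!$ are computed componentwise. Each map in Definition~\ref{def:semiadd} is therefore the pullback of the corresponding maps for the three given categories.
\end{proof}

An object $Z$ of a semiadditive category is \emph{grouplike} if $\id_Z$ has an additive inverse up to homotopy. Equivalently, all monoids $\Map(Y,Z)$ are grouplike, or the shear map of $Z\oplus Z$ is invertible. The category is additive if all its objects are grouplike. The next observation has no counterpart for finite groups.

\begin{proposition}\label{prop:additive}
Let $\Dd$ be $G$-semiadditive, and let $H\le G$ have infinite Weyl group $W_GH$. Then $\Dd(H)$ is additive.
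\end{proposition}

\begin{proof}
Put $M=G/H$ and $\Ee=\Dd^M$. The tangent space of $W_GH=M^H$ at $eH$ is $L^H$, so $L^H\ne0$. Hence $S^L\wedge X'$ is a suspension for every $X'\in\Ee(H)$. Suspensions are grouplike, by the Eckmann--Hilton argument applied to $\Map(\Sigma Z,\Sigma Z)\simeq\Omega\Map(Z,\Sigma Z)$. The map in Definition~\ref{def:semiadd} is additive, so every object of $\Ee(G)$ that is induced from $H$ is grouplike.

Now $\Ee(G)=\Dd(H)$, and this induction is $\pr_{1!}\colon\Dd(M\times M)\to\Dd(M)$. It is essentially surjective because $\pr_{1!}\Delta_!\simeq\id$.
\end{proof}

\section{The universal property of equivariant spectra}\label{sec:stable}

We can now state Theorem~\ref{intro:stable} in full.

\begin{theorem}\label{thm:stable}
Let $\Dd$ be a cocomplete $G$-category or an equivariantly cocomplete global category, and let $K$ range over the subgroups of $G$ or over $\Gg$, respectively. The following are equivalent, and they hold for $\Dd=\uSp$.
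\begin{enumerate}
\item Evaluation at $\bS$ is an equivalence from $\uFun^{\cc}(\uSp,\Dd)$, respectively from $\uFun^{\eqcc}(\uSp,\Dd)$, to $\Dd$.
\item $\Dd$ is $G$-stable, respectively equivariantly stable.
\item $\Dd$ is fiberwise stable, and for all $H\le K$ every map $Y\to\ind_H^KX$ with $\res^K_HY\simeq0$ is null.
\item $\Dd$ is fiberwise stable, and for all $H,J\le K$ the following holds for the square
\[
\begin{tikzcd}
K/H\times K/J\arrow[r,"\pr_2"]\arrow[d,"\pr_1"']&K/J\arrow[d,"q"]\\
K/H\arrow[r,"p"']&*
\end{tikzcd}
\]
of $K$-spaces: the functors $q^*$ and $\pr_1^*$ have right adjoints, and the mate $p_!\pr_{1*}\to q_*\pr_{2!}$ of the equivalence $q^*p_!\simeq\pr_{2!}\pr_1^*$ is invertible.
\item $\Dd$ is fiberwise pointed, and $S^V\wedge-\colon\Dd(K)\to\Dd(K)$ is an equivalence for every $K$-representation $V$.
\end{enumerate}
\end{theorem}

We first compare (1), (3) and (5), and then use the universal property to transport the Wirthm\"uller isomorphism from $\uSp$ to $\Dd$.

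\subsection{Spheres and local induction}
Condition (5) implies fiberwise stability, by the case $V=\mathbb R$ and \cite[Corollary~1.4.2.27]{HA}. It also implies that $S^V\wedge-$ is an equivalence of $K$-categories, whose inverse we denote by $S^{-V}\wedge-$. In particular (5) is inherited by $\Dd^B$ for every $K$-space $B$. The following lemma is an instance of the classical Euler class argument.

\begin{lemma}\label{lem:euler}
Let $\Dd$ be a cocomplete $K$-category satisfying \textup{(5)}, let $N$ be a closed smooth $K$-manifold, and let $X\in\Dd(N)$. If $Y\in\Dd(K)$ restricts to zero in $\Dd(N)$, then the mapping spectrum from $Y$ to $Z=\int_NX$ vanishes.
\end{lemma}

\begin{proof}
We may assume the lemma for all proper subgroups of $K$. If $N$ has a fixed point, then $Y\simeq0$. Otherwise embed $N$ equivariantly in a representation and project to the orthogonal complement $V$ of its fixed points. This yields a $K$-map $N\to S(V)$ with $V^K=0$.

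The projection $S(V)\times N\to N$ then has a section, hence so does the map $S(V)\otimes Z\simeq\int_{S(V)\times N}X\to Z$. The same follows for $Z'=S^{-V}\wedge Z$. In the natural cofiber sequence
\[
S(V)\otimes Z'\to Z'\xrightarrow{\ a_{Z'}\ }S^V\wedge Z'
\]
the map $a_{Z'}$ is therefore null.

Put $Y'=S^{-V}\wedge Y$. Every map $f\colon Y\to Z$ has the form $S^V\wedge f'$ for some $f'\colon Y'\to Z'$, and $f\circ a_{Y'}\simeq a_{Z'}\circ f'\simeq0$. So $f$ factors through the cofiber $\Sigma(S(V)\otimes Y')$ of $a_{Y'}$. The space $S(V)$ is a colimit of orbits $K/J$ with $J\ne K$. The mapping spectrum from $K/J\otimes Y'$ to $Z$ is that from $\res^K_JY'$ to $\res^K_JZ$, which vanishes by base change and the inductive hypothesis. Thus $f$ is null. The same applies to all shifts of $Y$.
\end{proof}

\begin{proposition}\label{prop:135}
Conditions \textup{(1)}, \textup{(3)} and \textup{(5)} of Theorem~\ref{thm:stable} are equivalent.
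\end{proposition}

\begin{proof}
Lemma~\ref{lem:euler} for $N=K/H$ gives $(5)\Rightarrow(3)$. By passing to cofibers and their shifts, we see that (3) says that $\Dd$ is fiberwise stable and has local induction. So $(3)\Rightarrow(1)$ follows from Example~\ref{ex:cellular} and Theorems~\ref{thm:criterion} and~\ref{thm:criterion-global}.

Assume (1). Then $F\mapsto F(\bS)$ identifies $\Dd(K)$ with the category of cocontinuous functors $F\colon\uSp\to\Dd$ over the slice at $G/K$, respectively at $BK$. The map $\bS\to0$ yields a natural transformation $\nu$ from the identity of $\Dd(K)$ to the constant functor at the initial object $\emptyset$. By naturality, the self-equivalence $\nu_\emptyset\circ-$ of $\Map(X,\emptyset)$ is constant with value $\nu_X$. So $\emptyset$ is terminal. Smashing with $S^V$ is an autoequivalence of the restriction of $\uSp$ to the slice, and $F(S^V\wedge\bS)\simeq S^V\wedge F(\bS)$ naturally in $F$. Hence the functor $S^V\wedge-$ on $\Dd(K)$ corresponds to precomposition with an equivalence. This proves (5).
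\end{proof}

\subsection{The Wirthm\"uller property}

\begin{proposition}\label{prop:wirth}
A cocomplete $K$-category satisfying \textup{(5)} has the Wirthm\"uller property for all $H\le K$.
\end{proposition}

\begin{proof}
We treat all such $\Dd$ at once, and we drop $H$ and $K$ from the notation for restriction and induction. Put $R=\ind(S^{-L}\wedge-)$. The collapse maps define a transformation $\epsilon\colon\res R\to\id$. As $S^L\wedge-$ is an equivalence, we must show that $\epsilon$ is the counit of an adjunction $\res\dashv R$.

By Proposition~\ref{prop:135}, each $Y\in\Dd(K)$ naturally determines a cocontinuous $K$-functor $F_Y\colon\uSp\to\Dd$ with $F_Y(\bS)\simeq Y$. Applying it to the map $t$ of \ref{S3} gives a natural map $\eta_Y\colon Y\to R\res Y$. The functor $R$ and the transformations $\epsilon$ and $\eta$ are preserved by cocontinuous $K$-functors between categories satisfying (5). Consider the triangle composites
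\[
\theta_Y=\epsilon_{\res Y}\circ\res(\eta_Y),\qquad\tau_X=R(\epsilon_X)\circ\eta_{RX}.
\]
The transformations $\epsilon$ and $\eta$ induce maps between $\Map(Y,RX)$ and $\Map(\res Y,X)$ in both directions, whose composites are $\tau_X\circ-$ and $-\circ\theta_Y$. It thus suffices to show that $\theta$ and $\tau$ are invertible.

\emph{Step 1: $\theta$ is invertible.} Since $\theta_Y\simeq F_Y(\theta_\bS)$, we may assume $\Dd=\uSp$ and $Y=\bS$. The functors $S^V\wedge-$ and $\Sigma^\infty$ are cocontinuous, so they preserve collapse maps. Hence $S^V\wedge\theta_\bS$ is the suspension spectrum of the map of pointed $H$-spaces
\[
S^V\to K_+\wedge_HS^W\xrightarrow{\ c\ }S^L\wedge S^W.
\]
In pointed spaces, $\int_A\widetilde{S^W}$ is the Thom space of the restriction to $A$ of the normal bundle $K\times_HW$. So the displayed map is, up to an equivalence of its target, the collapse of $S^V$ onto the part of the tubular neighborhood that lies over the interior of $D$. This open subset of $V$ is equivariantly diffeomorphic to $L\oplus W$. On the fixed points of any subgroup of $H$ we thus obtain the collapse of a sphere onto an open disc of the same dimension, which is an equivalence.

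\emph{Step 2: $\tau$ is invertible for $\Dd=\uSp$.} Here $F_Y=Y\wedge-$, so $\eta$ is the unit of an adjunction by \ref{S3}. If $\epsilon'$ denotes its counit, then $\epsilon\simeq\epsilon'\circ\res(\tau)$. Hence $\theta\colon\res\to\res$ is the total mate of $\tau\colon R\to R$, and $\tau$ is invertible by Step~1.

\emph{Step 3: $\tau$ is invertible in general.} Put $M=K/H$ and $p\colon M\to*$. The $K$-category $\uSp^M$ satisfies (5). Consider its object $\Delta_!\bS\in\uSp(M\times M)=\uSp^M(H)$, and let
\[
Q=\cofib(\tau_{\Delta_!\bS})\in\uSp^M(K)=\Sp_H.
\]
Given $\Dd$ and $X\in\Dd(H)$, let $F_X\colon\uSp\to\Dd$ be the cocontinuous $H$-functor with $F_X(\bS)\simeq X$. It is defined on all $K$-spaces over $M$. Evaluating it on products with $M$ gives the first map in the cocontinuous $K$-functor
\[
\uSp^M\to\Dd^M\xrightarrow{\ p_!\ }\Dd.
\]
At $H$ this composite sends $\Delta_!\bS$ to $\pr_{2!}\Delta_!X\simeq X$. At $K$ it is $\ind\circ F_X$. As it preserves $\tau$, we obtain
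\begin{equation}\label{eq:cofiber}
\cofib(\tau_X)\simeq\ind F_X(Q).
\end{equation}
For $\Dd=\uSp$, Step~2 now shows that $\ind(X\wedge Q)\simeq0$ for all $X\in\Sp_H$. Hence also $R(X\wedge Q)\simeq0$ for all $X$, and $(X\wedge Q)^H\simeq0$ by \ref{S3}. Taking for $X$ the dual of $\Sigma^\infty_+H/J$ gives $Q^J\simeq0$ for all $J\le H$. So $Q\simeq0$, and \eqref{eq:cofiber} proves the claim for every $\Dd$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}

\begin{proof}
Condition (5) holds for $\uSp$, and (1), (3) and (5) are equivalent by Proposition~\ref{prop:135}. Applying Proposition~\ref{prop:wirth} to the categories $\Dd^{K/J}$ gives $(5)\Rightarrow(2)$, and Lemma~\ref{lem:closure}(1) gives $(2)\Rightarrow(3)$.

For $(5)\Rightarrow(4)$, note that $\pr_1^*$ and $q^*$ are the functors $\res^K_J$ of the $K$-categories $\Dd^{K/H}$ and $\Dd$. By Proposition~\ref{prop:wirth} for $J\le K$, both have the right adjoint $R$ with counit $\epsilon$. The cocontinuous $K$-functor $p_!\colon\Dd^{K/H}\to\Dd$ preserves $R$ and $\epsilon$, so the mate in (4) is invertible.

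For $(4)\Rightarrow(3)$, take $J=H$ and $X\in\Dd(H)$. The unit $X\to\pr_{1*}\pr_1^*X$ acquires a retraction after applying $\pr_1^*$. Since $\Delta^*\pr_1^*\simeq\id$, it has a retraction itself. So $p_!X$ is a retract of $p_!\pr_{1*}\pr_1^*X\simeq p_*\pr_{2!}\pr_1^*X$. If $p^*Y\simeq0$, then every map from $Y$ to the latter object is null.
\end{proof}

Brink and Lenz also prove that their global category of \emph{global} spectra is the free globally presentable global category satisfying (5) \cite[Theorem~E]{BL26}. The equivalence of (2) and (5) therefore extends the main theorem of \cite{CLLglobal} to compact Lie groups in its original form.

\begin{corollary}
If $\Gg$ is the class of all compact Lie groups, then global spectra form the free globally presentable equivariantly stable global category on one generator.\qed
\end{corollary}

\section{The universal property of connective equivariant spectra}\label{sec:connective}

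If all groups in $\Gg$ are finite, the free equivariantly semiadditive global category is constructed in \cite[Theorem~6.20]{CLL}. The following result covers all other classes $\Gg$, and it contains Theorem~\ref{intro:connective}.

\begin{theorem}\label{thm:connective}
The global category $\uSp^{\ge0}$ is equivariantly presentable and equivariantly semiadditive. For an equivariantly cocomplete global category $\Dd$, evaluation at $\bS$ is an equivalence
\[
\uFun^{\eqcc}(\uSp^{\ge0},\Dd)\iso\Dd
\]
in each of the following cases:
\begin{enumerate}
\item $\Dd$ is fiberwise additive and has local induction;
\item $\Dd$ is equivariantly semiadditive, and $\Gg$ contains a group of positive dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
Presentability was noted in Section~\ref{sec:prelim}. Semiadditivity is inherited from $\uSp$, by Theorem~\ref{thm:stable} and Lemma~\ref{lem:closure}(2). Case (1) is Theorem~\ref{thm:criterion-global} applied to Example~\ref{ex:cellular}.

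In case (2) the class $\Gg$ contains the circle group $\mathbb T$. Every $G\in\Gg$ has infinite Weyl group in $G\times\mathbb T$, so $\Dd(G)$ is additive by Proposition~\ref{prop:additive}. By Lemma~\ref{lem:closure}(1) we are in case (1).
\end{proof}

\section{The free $G$-semiadditive $G$-category}\label{sec:cmon}

We finally fix a compact Lie group $G$ and prove Theorem~\ref{intro:cmon}. Let $\Ff$ be the set of subgroups $H\le G$ with $W_GH$ infinite. Let $i\colon O\hookrightarrow\Orb_G$ be the full subcategory on the orbits $G/H$ with $H\notin\Ff$.

\subsection{Orbits with finite Weyl group}
Recall that a category is \emph{atomic orbital} if pullbacks of representable presheaves are finite coproducts of representables and every map with a section is invertible.

\begin{lemma}\label{lem:orbital}
If $J\le H\le G$ and $J\notin\Ff$, then $(T_{eH}G/H)^J=0$ and $H\notin\Ff$. In particular $\Ff$ is a family. The category $O$ is atomic orbital.
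\end{lemma}

\begin{proof}
The Lie algebra of $W_GJ=(G/J)^J$ is $(\mathfrak g/\mathfrak j)^J$. It surjects onto $(\mathfrak g/\mathfrak h)^J$, which contains the Lie algebra of $W_GH$. This proves the first claim. It follows that for $J\notin\Ff$ the $J$-fixed points of any orbit form a compact manifold of dimension zero, that is, a finite set.

Maps of orbits are equivariant fibrations. So a pullback $N$ of orbits in $\Ss_G$ is computed on the point-set level, and it is a closed $G$-manifold with $N^J$ finite for all $J\notin\Ff$. As $N$ has finitely many orbit types, only finitely many of its orbits have isotropy outside $\Ff$. Their disjoint union has the same $J$-fixed points as $N$ for all $J\notin\Ff$. Thus $N$ restricts to a finite coproduct of representables on $O$. Finally, every endomorphism of an orbit is invertible, hence so is every map of orbits with a section.
\end{proof}

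\begin{lemma}\label{lem:zero}
The functor $\Ee\mapsto i_*\Ee=\Ee\circ i^*$ is an equivalence from $O$-categories to those $G$-categories whose values at all $H\in\Ff$ are trivial. It preserves and reflects cocompleteness and cocontinuity. A cocomplete $\Ee$ is $O$-semiadditive in the sense of \textup{\cite{Nar16,CLL}} if and only if $i_*\Ee$ is $G$-semiadditive.
\end{lemma}

\begin{proof}
The presheaf $i^*(G/H)$ is representable for $H\notin\Ff$ and empty otherwise, which gives the first claim. The second holds because $i^*\colon\Ss_G\to\PSh(O)$ preserves pullbacks, and every pullback square in $\PSh(O)$ lifts to one in $\Ss_G$ by right Kan extension.

For the third claim let $H\le K\le G$. If $H\in\Ff$, the Wirthm\"uller properties for $H\le K$ are vacuous. If $H\notin\Ff$, then $i^*(G\times_HS(L))$ is empty by Lemma~\ref{lem:orbital}. So $i^*$ takes the pushout in Construction~\ref{con:collapse} to the decomposition of $i^*(G/H\times_{G/K}G/H)$ into the diagonal and its complement, and $c_X$ is the projection onto the diagonal summand. As in Remark~\ref{rk:finite}, the Wirthm\"uller properties now say that the norm maps of $G/H\to G/K$ and of its base changes exist and are invertible. Together with fiberwise semiadditivity, this is $O$-semiadditivity.
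\end{proof}

By \cite[Theorem~6.20]{CLL} there is a free cocomplete $O$-semiadditive $O$-category on one generator $\one$, and it is presentable. Let $\Mm$ be its image under $i_*$. For $K\notin\Ff$ let $\mathbb F_K$ be the finite coproduct completion of $O_{/(G/K)}$. By \cite[Theorem~6.5]{Nar16}, the category $\Mm(K)$ consists of Mackey functors, that is, finite-product-preserving functors from $\mathrm{Span}(\mathbb F_K)$ to spaces. The underlying presheaf is given by restriction to the backward maps. In particular, $A\otimes\one$ is the Mackey functor represented by $A\in\mathbb F_K$, and $h_K$ is evaluation at the terminal object of $\mathbb F_K$.

\begin{lemma}\label{lem:mackey}
For $K\notin\Ff$, the pair $(\Mm,\one)$ satisfies conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of Definition~\ref{def:cellular} at $K$, with $\Vv_K=\CMon$.
\end{lemma}

\begin{proof}
Sifted colimits, finite sums and equivalences of Mackey functors are all determined pointwise, which gives (a) and (b). For a representable $A\in\PSh(O_{/(G/K)})$, the monoid $h_K(A\otimes\one)$ is the groupoid of objects of $\mathbb F_K$ over $A$. Naturally in $A$, this is the free commutative monoid on the groupoid of orbits over $A$, namely on
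\[
\coprod_{(H)}A(G/H)_{hW_KH}.
\]
Here $(H)$ runs through the $K$-conjugacy classes of subgroups of $K$ outside $\Ff$. Both sides preserve colimits in $A$, so the formula holds for all presheaves $A$. The map $E\Pp_K\to*$ induces the inclusion of the terms with $H\ne K$. The remaining term is a point, corresponding to $\id_\one$. This proves (c).
\end{proof}

\subsection{The universal example}

\begin{construction}\label{con:cmon}
Let $\Qq\subset\uSp^{\ge0}$ be the full $G$-subcategory of objects that restrict to zero at all subgroups in $\Ff$. It is the kernel of the cocontinuous functor $E\Ff\otimes-$, so it is $G$-semiadditive by Theorem~\ref{thm:stable} and Lemma~\ref{lem:closure}(2). The functor $\Lambda=\widetilde E\Ff\wedge-\colon\uSp^{\ge0}\to\Qq$ is cocontinuous. By Lemma~\ref{lem:zero} there is a unique cocontinuous $\gamma\colon\Mm\to\Qq$ with $\gamma(\one)\simeq\Lambda\bS$. We define the $G$-category of \emph{$G$-commutative monoids} as the pullback
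\[
\begin{tikzcd}
\uCMon_G\arrow[r]\arrow[d]&\uSp^{\ge0}\arrow[d,"\Lambda"]\\
\Mm\arrow[r,"\gamma"']&\Qq,
\end{tikzcd}
\]
and we again write $\one$ for its object $(\one,\bS)$.
\end{construction}

\begin{theorem}\label{thm:cmon}
The $G$-category $\uCMon_G$ is presentable and $G$-semiadditive. For every cocomplete $G$-semiadditive $G$-category $\Dd$, evaluation at $\one$ is an equivalence
\[
\uFun^{\cc}(\uCMon_G,\Dd)\iso\Dd.
\]
\end{theorem}

\begin{proof}
Presentable categories are closed under pullbacks along cocontinuous functors, and semiadditivity follows from Lemma~\ref{lem:closure}(3). Put $\Vv_K=\Sp^{\ge0}$ for $K\in\Ff$ and $\Vv_K=\CMon$ otherwise. By Proposition~\ref{prop:additive} and Lemma~\ref{lem:closure}(1), every $G$-semiadditive $\Dd$ is of type $\Vv_\bullet$ and has local induction. By Theorem~\ref{thm:criterion} it remains to show that $(\uCMon_G,\one)$ is cellular of type $\Vv_\bullet$.

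For $K\in\Ff$ the underlying $K$-category is $\uSp^{\ge0}$, and Example~\ref{ex:cellular} applies. Let $K\notin\Ff$. For $U=(N,E)\in\uCMon_G(K)$ we have
\[
h_K(U)\simeq h_K(N)\times_{\Omega^\infty(\Lambda E)^K}\Omega^\infty E^K.
\]
The cofiber sequence $E\Ff\otimes E\to E\to\Lambda E$ thus gives a natural fiber sequence of commutative monoids
\begin{equation}\label{eq:fiber}
h_K(U)\to h_K(N)\to\beta_K(U)\coloneqq\Omega^\infty\Sigma(E\Ff\otimes E)^K.
\end{equation}
Its base is connected, because $E\Ff\otimes E$ is connective.

(a) The last two terms of \eqref{eq:fiber} preserve sifted colimits in $U$. Fibers over pointed connected spaces commute with sifted colimits \cite[Lemma~5.5.6.17]{HA}, so the first term preserves them too. It also preserves finite sums, as these are products.

(b) Let $f=(f_N,f_E)$ be a map in $\uCMon_G(K)$ inverted by $h_H$ for all $H\le K$. The subgroups $H\in\Ff$ show that $E\Ff\otimes f_E$ is invertible. For $H\notin\Ff$, the map $f$ therefore induces equivalences on the fiber and on the connected base of \eqref{eq:fiber}, hence on the total space. So $f_N$ is invertible by Lemma~\ref{lem:mackey}. Then $\Lambda f_E\simeq\gamma f_N$ is invertible as well, and hence so is $f_E$.

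(c) Since $K\notin\Ff$, we have $E\Ff\times E\Pp_K\simeq E\Ff$ as $K$-spaces. So $\beta_K$ inverts the map $E\Pp_K\otimes\one\to\one$. Take the sum of the fiber sequence $\bI\to\bI\to0$ and the sequence \eqref{eq:fiber} for $E\Pp_K\otimes\one$. It maps to the sequence \eqref{eq:fiber} for $\one$, the first summand by means of $\id_\one$. This map is an equivalence on bases, and on total spaces by Lemma~\ref{lem:mackey}. It is thus an equivalence on fibers.
\end{proof}

\subsection{Grouplike objects}

\begin{theorem}\label{thm:recognition}
The projection $\uCMon_G\to\uSp^{\ge0}$ restricts to an equivalence on the full $G$-subcategory $\uCMon_G^{\gp}$ of grouplike objects. Moreover, $\gamma$ restricts to an equivalence $\Mm^{\gp}\simeq\Qq$, under which $\gamma$ becomes group completion.
\end{theorem}

\begin{proof}
Invertibility of the shear map is preserved by colimits, restrictions and inductions. So $\uCMon_G^{\gp}$ is $G$-semiadditive by Lemma~\ref{lem:closure}(2), and it has local induction. Regard $\bS$ as the group completion of $\bI\in\CMon$. Then $\bS\otimes-$ is a fiberwise left adjoint to the inclusion of the grouplike objects, and $\uCMon_G^{\gp}$ is presentable.

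On this subcategory $\bS\otimes\one$ corepresents the restrictions of the functors $h_K$, so conditions (a) and (b) are inherited from $\uCMon_G$. Each $h_K$ is cocontinuous and therefore commutes with $\bS\otimes-$. Applying $\bS\otimes-$ to condition (c) for $\one$ thus gives condition (c) for $\bS\otimes\one$, with $\Vv_K=\Sp^{\ge0}$. Hence $(\uCMon_G^{\gp},\bS\otimes\one)$ is cellular of constant type $\Sp^{\ge0}$. The projection to $\uSp^{\ge0}$ is cocontinuous and sends $\bS\otimes\one$ to $\bS$. It is an equivalence by Corollary~\ref{cor:unique}.

The objects of $\uCMon_G$ that vanish at all subgroups in $\Ff$ form the subcategory $\Mm\times_\Qq\Qq\simeq\Mm$, on which the projection is $\gamma$. So the equivalence just obtained restricts to $\gamma\colon\Mm^{\gp}\simeq\Qq$. Finally, $\gamma$ inverts the maps $N\to\bS\otimes N$, since it is cocontinuous and $\Qq$ is fiberwise additive.
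\end{proof}

Together with Theorem~\ref{thm:cmon}, this completes the proof of Theorem~\ref{intro:cmon}.

\begin{example}
If $G$ is finite, then $\Ff$ is empty and $\uCMon_G=\Mm$ is the $G$-category of special $\Gamma$-$G$-spaces \cite[Theorem~10.7]{CLL}. If $G$ is a torus, then $\Ff$ consists of all proper subgroups. An object of $\uCMon_G(G)$ is then a connective $G$-spectrum $E$ together with an ordinary commutative monoid $N$ and an equivalence $N^{\gp}\simeq\Phi^GE$.
\end{example}

\end{document}
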